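\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\arb}{\mathrm{arb}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\NL}{\mathrm{Neut}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\sta}{\ensuremath{\Sigma_2[\arb]}}
\newcommand{\sto}{\ensuremath{\Sigma_2[<]}}

\title{The Neutral-Letter Languages of First-Order Logic\\
  with One Alternation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of a theorem of Barloy, Cadilhac, Paperman, and Zeume:
  a regular language with a neutral letter that is definable in \(\Sigma_2\)
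  with arbitrary numerical predicates is definable in \(\Sigma_2\) with order
  alone.  The proof uses no algebra and relies on no earlier result.  By
  counting the ways to pad one word with neutral letters, it is shown that every
  word of the language has a bounded set of positions outside of which letters
  can be deleted at will.  The order-only sentence is then written down
  explicitly.  With Higman's lemma in place of a pumping argument, the
  hypothesis of regularity can be dropped, so that the Crane Beach conjecture
  holds for \(\Sigma_2\).
\end{abstract}

\noindent\textbf{Keywords:} first-order logic, neutral letter, regular
languages, depth-3 circuits.

\section{Introduction}

\paragraph{Circuits and regular languages.}  The best-known lower bound for
small-depth circuits concerns a regular language: parity is not in
\(\AC^0\)~\cite{fss}.  From bounds of this kind, Barrington, Compton, Straubing,
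and Th\'erien~\cite{bcst} obtained a description of \emph{all} the regular
languages in \(\AC^0\).  One would like such a description for each fixed depth.
We are concerned here with a class that sits between depths 2 and 3, the
polynomial-size disjunctions of CNFs of constant width.

\paragraph{Logic.}  These circuits correspond to \sta, the sentences with
quantifier prefix \(\exists^*\forall^*\) and arbitrary numerical
predicates~\cite{mpt}.  Straubing~\cite{straubing} conjectured that, at each
level of quantifier alternation, defining a regular language never requires
numerical predicates other than regular ones.  When the language has a
\emph{neutral letter}, one whose insertion or deletion never affects membership,
order alone is expected to suffice.  Barloy, Cadilhac, Paperman, and
Zeume~\cite{bcpz} proved this for \(\Sigma_2\).  With \(\Reg\) the regular
languages and \(\NL\) those with a neutral letter, their main theorem, the
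\emph{Neutral Straubing Property} for \(\Sigma_2\), is:
\[\sta \cap \Reg \cap \NL \subseteq \sto.\]
Their proof goes through the ordered syntactic monoid and the characterization
of \sto\ by Pin and Weil~\cite{pinweil}.  From a violation of that
characterization, it builds a reduction from the problem of separating two
explicit sets of words.  It then proves a circuit lower bound for that problem,
using a dichotomy on an entailment relation between positions.

\paragraph{Contributions.}  We give a direct proof of this theorem
(Theorem~\ref{thm:main}) that needs none of these steps.  Call a set of
positions of a word \(w \in L\) a \emph{core} if the word stays in \(L\)
whichever other positions are deleted.  We show that a \(\Sigma_2\) sentence
with \(d\) existential variables, out of \(k\) in total, forces cores of size
\(d(k+1)\) if its language has a neutral letter.  The reason is that, otherwise,
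the paddings of \(w\) to length \(n\) could be described too succinctly: we
would save a factor of order \(n\) on \(d+1\) occasions, while naming the
existential witnesses costs only \(n^d\).  An order-only sentence can then guess
the core.

The counting does not use regularity, and this leads to a stronger statement
(Theorem~\ref{thm:crane}), which to our knowledge is new:
\[\sta \cap \NL \subseteq \sto.\]

\paragraph{Related work.}  The closest work is~\cite{bcpz}, whose bound on the
size of ``tangled'' families is also proved by describing words succinctly, some
positions being nearly determined by others.  That way of counting the solutions
of a CNF goes back to the Satisfiability Coding Lemma of Paturi, Pudl\'ak, and
Zane~\cite{ppz}.  Our local sets are those closed under the limits of
Sipser~\cite{sipser} and of H\aa stad, Jukna, and Pudl\'ak~\cite{hjp}.

Cores come from model theory.  Sankaran, Adsul, Madan, Kamath, and
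Chakraborty~\cite{cores} introduced them to generalize the \L o\'s--Tarski
theorem.  The passage from bounded cores to \(\exists^*\forall^*\) sentences
over words, by automata or by well-quasi-orders, is in substance due to them and
to~\cite{sac}; we reprove what we need.  Our contribution is
Lemma~\ref{lem:cores}, which produces cores in the presence of arbitrary
numerical predicates.

For sentences without alternation, Krebs and Straubing~\cite{ks} gave an
elementary proof of Straubing's conjecture, by a different method.  The
assertion that order suffices for \emph{all} definable languages with a neutral
letter is the Crane Beach conjecture.  Barrington, Immerman, Lautemann,
Schweikardt, and Th\'erien~\cite{crane} refuted it for first-order logic and
proved it for Boolean combinations of \(\Sigma_1\) sentences.

\paragraph{Organization of the paper.}  Section~\ref{sec:prelim} fixes notation,
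and Section~\ref{sec:local} records the only property of \sta\ that we use.
Section~\ref{sec:warmup}, on which nothing else depends, shows the counting on
an example.  The theorem is proved in Section~\ref{sec:main}.  We remove
regularity in Section~\ref{sec:cons} and conclude in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words, subwords, neutral letters.}  We fix a finite alphabet \(A\)
and write \([n] = \{1, \dots, n\}\).  For a word \(w = w_1 \cdots w_m\) and
\(I \subseteq [m]\), the \emph{subword} \(w[I]\) is obtained by deleting the
positions outside of \(I\).  A letter \(c\) is \emph{neutral} for
\(L \subseteq A^*\) if \(ucv \in L \Leftrightarrow uv \in L\) for all
\(u, v \in A^*\).

\paragraph{Logic.}  Variables range over the positions of a nonempty word.  The
atomic formulas are the letter predicates \(a(x)\), for \(a \in A\), and the
numerical predicates, whose truth depends only on the values of their arguments
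and on the length of the word.  A \(\Sigma_2\) sentence has the form
\begin{equation}\label{eq:sigma}
  (\exists x_1, \dots, x_d)(\forall y_1, \dots, y_e)[\phi]
\end{equation}
with \(\phi\) quantifier-free.  The class \sta\ consists of the languages
defined by such sentences, and \sto\ of those for which \(<\) is the only
numerical predicate needed.

\section{Local sets and \sta}\label{sec:local}

Once the existential variables are fixed, a rejection can always be blamed on a
few positions.

\begin{definition}
  A set \(S \subseteq A^n\) is \emph{\(k\)-local} if for each
  \(u \in A^n \setminus S\) there is a set \(P(u)\) of at most \(k\) positions
  such that no word of \(S\) agrees with \(u\) on \(P(u)\).  We fix one such set
  for each \(u\) and call it the \emph{certificate} of \(u\).
\end{definition}

In the terminology of~\cite{hjp}, \(S\) contains all of its \(k\)-limits.

\begin{lemma}\label{lem:local}
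  Let \(L\) be defined by the sentence~\eqref{eq:sigma} and let \(k = d+e\).
  For each \(n \geq 1\), the set \(L \cap A^n\) is a union of at most \(n^d\)
  sets that are \(k\)-local.
\end{lemma}
\begin{proof}
  For each \(\bar p \in [n]^d\), take the set of words of length \(n\) that
  satisfy \((\forall \bar y)[\phi(\bar p, \bar y)]\).  A word \(u\) outside of
  this set falsifies \(\phi(\bar p, \bar q)\) for some \(\bar q\).  So does every
  word of length \(n\) that agrees with \(u\) on the positions in \(\bar p\) and
  \(\bar q\).
\end{proof}

The same conclusion holds for a disjunction of \(n^d\) CNFs of width \(k\), as a
falsified clause provides a certificate.  What follows thus applies to these
circuits as well.

\section{Warm-up: \(K = (ac^*b+c)^*\) is not in \sta}\label{sec:warmup}

This lower bound is obtained in~\cite{bcpz} from the Flower Lemma; we obtain it
by counting.  Suppose that \(K \in \sta\), and let \(d, k\) be as in
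Lemma~\ref{lem:local}.  Consider the \(\binom{n}{2d+2}\) words of length \(n\)
obtained by inserting \(c\)'s into \((ab)^{d+1}\).  All of them are in \(K\).

Let \(v\) be one of them, lying in a \(k\)-local set \(S \subseteq K\), and
replace its \(b\)'s with \(c\)'s.  The resulting word \(u\) is not in \(K\), so
\(v\) differs from \(u\) somewhere in \(P(u)\).  In other words, one of the
\(b\)'s of \(v\) is among at most \(k\) positions that we can compute from
\(u\).  We put this \(b\) back and repeat, which is possible as long as a \(b\)
is missing.  Hence \(v\) is determined by \(S\), the positions of its \(a\)'s,
and \(d+1\) numbers in \([k]\).  This gives
\(\binom{n}{2d+2} \leq n^d \cdot n^{d+1} \cdot k^{d+1}\), which is false for
large \(n\).

We used here that \emph{every} intermediate word is outside of \(K\).  In
general, putting one letter back may bring us into the language, and then there
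is no certificate to continue with.  The remedy will be to put back very few
letters at a time.

\section{The regular languages with a neutral letter in \sta\ are in
  \sto}\label{sec:main}

The proof has two steps, which communicate through the following notion.

\begin{definition}[From~\cite{cores}]
  Let \(w \in L\) have length \(m\).  A set \(I \subseteq [m]\) is a \emph{core}
  of \(w\) if \(w[J] \in L\) whenever \(I \subseteq J \subseteq [m]\).
\end{definition}

Note that \([m]\) is a core, and that any superset of a core is a core.  In
Section~\ref{sec:cores}, we use the neutral letter to find cores of bounded
size.  In Section~\ref{sec:sentence}, we use regularity to turn them into a
sentence.

\subsection{If a language of \sta\ has a neutral letter, its words have small
  cores}\label{sec:cores}

\begin{lemma}\label{lem:cores}
  Let \(L\) have a neutral letter \(c\).  Assume that for all large \(n\), the
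  set \(L \cap A^n\) is a union of at most \(n^d\) sets that are \(k\)-local.
  Then every \(w \in L\) has a core of size at most \(d(k+1)\).
\end{lemma}
\begin{proof}
  Suppose that \(w = w_1 \cdots w_m \in L\) has no such core; in particular
  \(m > d(k+1)\).  Let \(n\) be large.  A \emph{padding} is a strictly
  increasing map \(\pi\colon [m] \to [n]\).  For \(I \subseteq [m]\), let
  \(w^\pi[I]\) be the word of length \(n\) that has \(w_i\) at position
  \(\pi(i)\) for each \(i \in I\), and \(c\) elsewhere.  This word depends only
  on the restriction of \(\pi\) to \(I\), and it is in \(L\) iff \(w[I]\) is.
  We write \(w^\pi\) for the word obtained with \(I = [m]\).

  Fix a \(k\)-local set \(S \subseteq L \cap A^n\), with its certificates.  We
  bound the number of paddings \(\pi\) such that \(w^\pi \in S\).

  \begin{claim}
    Let \(w^\pi \in S\) and let \(I \subseteq [m]\) have size at most
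    \(d(k+1)\).  There are a set \(J \supseteq I\) of size at most \(|I|+k\) and
    an index \(i \in [m] \setminus J\) such that
    \[w^\pi[J] \notin S \quad\text{and}\quad \pi(i) \in P(w^\pi[J]).\]
  \end{claim}

  Indeed, \(I\) is not a core, so \(w[H] \notin L\) for some \(H \supseteq I\),
  and thus \(w^\pi[H] \notin S\).  We keep from \(H\) only \(I\) and what the
  certificate sees:
  \[J = I \cup \{j \in H \mid \pi(j) \in P(w^\pi[H])\}.\]
  Then \(|J| \leq |I|+k\).  The word \(w^\pi[J]\) agrees with \(w^\pi[H]\) on
  the certificate of the latter, so \(w^\pi[J] \notin S\).  As \(w^\pi \in S\),
  the words \(w^\pi\) and \(w^\pi[J]\) must differ somewhere in \(P(w^\pi[J])\).
  They can differ only at positions \(\pi(i)\) with \(i \notin J\), and the
  Claim follows.

  \medskip
  Given \(\pi\) with \(w^\pi \in S\), apply the Claim to \(I = \emptyset\) to
  get \((J_1, i_1)\), then to \(I = J_1 \cup \{i_1\}\) to get \((J_2, i_2)\),
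  and so on.  The set \(I\) grows by at most \(k+1\) each time, so we can do
  this \(d+1\) times.  By construction, the indices \(i_1, \dots, i_{d+1}\) are
  distinct, and \(J_t\) contains none of \(i_t, \dots, i_{d+1}\).  We describe
  \(\pi\) by giving:
  \begin{itemize}
  \item for each \(t \in [d+1]\), the set \(J_t\), the index \(i_t\), and the
    rank of \(\pi(i_t)\) in \(P(w^\pi[J_t])\).  There are at most
    \(C = (2^m m k)^{d+1}\) choices, a number independent of \(n\);
  \item the values of \(\pi\) outside of \(\{i_1, \dots, i_{d+1}\}\).  There are
    at most \(n^{m-d-1}\) choices.
  \end{itemize}
  This description determines \(\pi\).  Once \(\pi(i_1), \dots, \pi(i_{t-1})\)
  have been recovered, we know \(\pi\) on \(J_t\), hence the word
  \(w^\pi[J_t]\), hence its certificate, and the rank gives \(\pi(i_t)\).

  Thus at most \(C n^{m-d-1}\) paddings satisfy \(w^\pi \in S\).  But
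  \(w^\pi \in L\) for each of the \(\binom{n}{m}\) paddings, and \(L \cap A^n\)
  is covered by at most \(n^d\) such sets \(S\).  Therefore
  \[\binom{n}{m} \leq n^d \cdot C n^{m-d-1} = C n^{m-1},\]
  which is false for large \(n\), since \(m\) and \(C\) are fixed.
\end{proof}

\subsection{If the words of a regular language have small cores, it is in
  \sto}\label{sec:sentence}

\begin{lemma}[After~\cite{cores}]\label{lem:sentence}
  Let \(L\) be regular and \(D \geq 1\).  If every word of \(L\) has a core of
  size at most \(D\), then \(L \in \sto\).
\end{lemma}
\begin{proof}
  Take a deterministic automaton for \(L\) with \(s\) states, and let
  \(N = (D+1)s\).  We first observe that:
  \begin{equation}\label{eq:small}
    \text{if \(w \notin L\) and \(|I| \leq D\), then \(w[J] \notin L\) for some
      \(J \supseteq I\) with \(|J| \leq N\).}
  \end{equation}
  Indeed, the positions in \(I\) cut the rest of \(w\) into at most \(D+1\)
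  factors.  If one of them has length at least \(s\), the automaton repeats a
  state while reading it, and we delete the corresponding loop.  This does not
  change the last state of the run.  When no such factor is left, at most
  \(D + (D+1)(s-1) \leq N\) positions remain.

  Now consider the following statement about an input word \(w\):
  \begin{equation}\label{eq:sentence}
    (\exists x_1, \dots, x_D)(\forall y_1, \dots, y_N)
    \bigl[\, w[\{x_1, \dots, x_D, y_1, \dots, y_N\}] \in L \,\bigr].
  \end{equation}
  The condition in brackets depends only on the relative order of \(D+N\)
  positions and on the letters they carry.  It is therefore expressed by a
  quantifier-free formula over \(<\) and the letter predicates, which
  makes~\eqref{eq:sentence} a \sto\ sentence.

  If \(w \in L\), we satisfy the sentence by letting the \(x\)'s enumerate a
  nonempty core, with repetitions if needed.  If \(w \notin L\), then for any
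  choice of the \(x\)'s, we apply~\eqref{eq:small} to
  \(I = \{x_1, \dots, x_D\}\) and let the \(y\)'s enumerate \(J\); this
  falsifies the condition.  Hence~\eqref{eq:sentence} defines \(L\).
\end{proof}

\begin{theorem}[Neutral Straubing Property for \(\Sigma_2\)~\cite{bcpz}]
  \label{thm:main}
  \[\sta \cap \Reg \cap \NL \subseteq \sto.\]
\end{theorem}
\begin{proof}
  Let \(L\) belong to the left-hand side.  By Lemmas~\ref{lem:local}
  and~\ref{lem:cores}, its words have cores of size at most
  \(D = \max(1, d(k+1))\), so Lemma~\ref{lem:sentence}
  applies.\footnote{Nothing changes if sentences are also evaluated on the empty
    word.  For \(d \geq 1\), both~\eqref{eq:sigma} and~\eqref{eq:sentence}
    reject it.  For \(d = 0\), Lemma~\ref{lem:cores} says that \(L\) is closed
    under subwords, so \(L\) is either empty or defined on all words
    by~\eqref{eq:sentence} with the \(x\)'s omitted.}
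\end{proof}

Since the languages of \sto\ are regular~\cite{mp}, we also have the equality
\(\sta \cap \Reg \cap \NL = \sto \cap \NL\).

\section{Consequences}\label{sec:cons}

\subsection{Doing without regularity}

Regularity served only to establish~\eqref{eq:small}.  For a suitable \(N\),
that property holds of every language, because of the following classical fact.

\begin{lemma}[Higman~\cite{higman}]\label{lem:higman}
  Every set \(B\) of words over a finite alphabet has a finite subset \(F\) such
  that each word of \(B\) has a subword in \(F\).
\end{lemma}

\begin{theorem}[Crane Beach Property for \(\Sigma_2\)]\label{thm:crane}
  \[\sta \cap \NL = \sto \cap \NL.\]
  In particular, every language of \sta\ with a neutral letter is regular.
\end{theorem}
\begin{proof}
  Let \(L \in \sta \cap \NL\).  By Lemmas~\ref{lem:local} and~\ref{lem:cores},
  its words have cores of size at most some \(D \geq 1\).  View a pair
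  \((w, I)\) as a word over \(A \times \{0, 1\}\) in which the positions of
  \(I\) are marked.  For \(0 \leq t \leq D\), let \(B_t\) be the set of pairs
  with \(w \notin L\) and \(|I| = t\), and let \(F_t \subseteq B_t\) be given by
  Lemma~\ref{lem:higman}.  Let \(N \geq 1\) bound the length of the words in
  \(F_0, \dots, F_D\).

  Each \((w, I) \in B_t\) has a subword in \(F_t\), say on the set of positions
  \(J\).  This subword has \(t\) marks, so \(J \supseteq I\).  Moreover
  \(w[J] \notin L\) and \(|J| \leq N\).  This proves~\eqref{eq:small}, and as in
  Lemma~\ref{lem:sentence}, the sentence~\eqref{eq:sentence} defines \(L\).  The
  converse inclusion is trivial.
\end{proof}

A language and its complement have the same neutral letters, so the theorem also
holds for \(\Pi_2\), the class of complements of \(\Sigma_2\) languages.

\subsection{Lower bounds by inspection}

By Lemma~\ref{lem:cores}, to place a language with a neutral letter outside of
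\sta\ it is enough to exhibit words whose cores are all large.  As an
illustration, we recover a lower bound of~\cite{bcpz}.

\begin{example}
  Let \(K_2 = (aKb+c)^*\), the well-parenthesized words of nesting depth at most
  2.  Deleting any one letter of \((ab)^m \in K_2\) leaves \(K_2\), so the only
  core of this word has size \(2m\).  The word \((ab)^m b\) lies in the
  complement of \(K_2\), and deleting any one of its first \(m\) letters \(b\)
  gives a word \((ab)^i a (ab)^j b \in K_2\).  Its cores, relative to the
  complement, thus have size at least \(m\).  Hence \(K_2\) is neither in \sta\
  nor in \(\Pi_2[\arb]\).
\end{example}

\section{Conclusion}\label{sec:concl}

For a language with a neutral letter, being in \sta, having cores of bounded
size, and being in \sto\ are the same thing.  The only step where numerical
predicates have to be dealt with is the count of paddings in
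Lemma~\ref{lem:cores}.  For a regular language, the resulting sentence is
explicit, and its number of variables is polynomial in the number of variables
of the original sentence and the number of states of an automaton.

The neutral letter is essential to this argument, since it lets us move the
letters of a word and erase them without changing the length.  We do not address
Straubing's conjecture for \(\Sigma_2\) without it.  As the Crane Beach
conjecture fails for first-order logic~\cite{crane}, the analogue of
Theorem~\ref{thm:crane} fails for some \(\Sigma_i\).  We now know that
\(i \geq 3\), and it would be interesting to determine the least such \(i\).

\end{document}
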